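\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\PP}{{\mathbb P}}

\begin{document}

\title{Sharp bounds on the coupled blocks in differential equations for two-loop Feynman integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how far the differential equations for two-loop Feynman integrals in $D=4-2\eps$ dimensions decouple at order $\eps^0$.
For four-dimensional external momenta and arbitrary masses, an algebraic change of basis reduces every sector but two
to blocks of size one and at most one block of size two.
The exceptions are the non-planar double box and the tardigrade.
Their sharp bounds are $6$ and $11$ in general, and $4$ and $10$ for four-point processes.
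For generic kinematics we obtain the exact answer in every sector.
We also prove, at any loop order, that special masses or momenta cannot increase the total size of the non-trivial blocks.
\end{abstract}

\maketitle

\section{Introduction}

Predictions for processes with top quarks or electroweak bosons require two-loop integrals with many scales.
These are usually computed from a system $d\vec I=A\vec I$ for the master integrals \cite{DE}.
The difficulty is governed by the term $A^{(0)}$ of order zero in the dimensional regulator $\eps$.
Once $A^{(0)}$ is block triangular and its diagonal blocks are solved, everything else follows by integration.
The solutions of these blocks also enter the construction of $\eps$-factorised systems \cite{Henn,epsform}.

Adams, Chaubey and Weinzierl proposed to find the blocks by factorising Picard-Fuchs operators \cite{ACW}.
Their method treats one system at a time and does not predict how large the blocks will be.
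The examples known to them pointed to size two.
Larger geometries do occur.
The non-planar double box carries curves of genus three and two \cite{HZ,genusdrop}, and the tardigrade carries a K3 surface \cite{bestiary,LV,DHV}.
Computer-assisted work has shown that this surface has Picard rank $11$ and an irreducible monodromy representation of rank $11$ \cite{DHV,DJPT}.

Two general results are closest to ours.
Doran, Harder and Vanhove proved that planar two-loop graph hypersurfaces involve only hyperelliptic curves,
and deduced a factorisation of the Picard-Fuchs operators in integer dimension \cite{DHV}.
Bargie{\l}a et al.\ listed the geometries met in the leading singularities of all two-loop sectors for generic masses and momenta \cite{spectrum}.
Such a list does not by itself fix the irreducible blocks of the dimensionally regulated system, and it does not cover special kinematics.
In this letter we settle both points.

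A two-loop sector which is not a product of one-loop sectors has three chains with $n_1\ge n_2\ge n_3\ge1$ propagators.
The inverse propagators are
\begin{equation}
 D_{ij}=(k_i+p_{ij})^2+m_{ij}^2,\quad k_1+k_2+k_3=0,
\end{equation}
with $1\le j\le n_i$.
We work with complex momenta, so the signature plays no role.
The $p_{ij}$ have $e\le4$ components, which covers every process with $e+1$ legs, and any number of legs if $e=4$.
These components and the $m_{ij}^2$ may be arbitrary algebraic functions of variables $x=(x_1,\dots,x_n)$.
Equal masses, zero masses and vanishing Gram determinants are all allowed.
We call the kinematics generic if the components and the masses are algebraically independent.

\medskip
\noindent{\bf Theorem.}
{\it Every two-loop sector admits a transformation, rational in $\eps$ and algebraic in $x$, after which $A$ is regular at $\eps=0$
and $A^{(0)}$ is block triangular. The diagonal blocks are $1\times1$ and zero, except for blocks whose total size is at most}
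\begin{center}
\begin{tabular}{l|ccc}
 sector & $\;e=4\;$ & $\;e=3\;$ & $\;e\le2\;$\\ \hline
 $(2,2,2)$, tardigrade & 11 & 10 & 2\\
 $(3,2,2)$, non-planar double box & 6 & 4 & 0\\
 the ten sectors in eq.~(\ref{ten}) & 2 & 2 & 2\\
 all other sectors & 0 & 0 & 0
\end{tabular}
\end{center}
{\it The ten sectors are}
\begin{equation}
\label{ten}
\begin{gathered}
 (1,1,1),\ (2,2,1),\ (3,1,1),\ (3,2,1),\ (3,3,1),\\
 (3,3,2),\ (4,2,2),\ (3,3,3),\ (4,3,3),\ (4,4,2).
\end{gathered}
\end{equation}
{\it For generic kinematics, each non-zero entry in the column $e=4$, and each of the entries $10$ and $4$,
is the size of a single block which no such transformation can split.}
\medskip

The proof has three steps.
We first show that, for independent masses, the blocks are given by an alternating sum of ordinary cohomology groups at $\eps=0$.
We then show that specialising the kinematics cannot increase their total size.
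These two steps hold at any loop order.
In the third step we evaluate the alternating sum at two loops, using families of quadrics.

\section{The method}

Let $K$ be the algebraic closure of ${\mathbb C}(x)$.
By a system we mean a finite-dimensional $K$-vector space $V$ with an integrable connection.
A composition series makes its matrix block triangular.
The diagonal blocks are then irreducible, and they are unique up to order and equivalence.
We call a block trivial if it is equivalent to the $1\times1$ zero matrix.
We write $[V]$ for the formal sum of the non-trivial blocks and $\tau(V)$ for the sum of their sizes.
Both are additive in exact sequences.

An extension of the differential field cannot increase $\tau$.
It leaves $\tau$ unchanged if $K$ is the field of constants of the additional derivations.
Indeed, these derivations annihilate the reduced echelon basis of a stable subspace, as well as any horizontal vector, so both are defined over $K$.
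In particular, we may introduce redundant variables.

Let $\cO\subset K(\eps)$ be the ring of functions without a pole at $\eps=0$.
A basis in which $A$ is regular spans an $\cO$-lattice $\Lambda$ stable under the connection, and $A^{(0)}$ is the matrix of $\Lambda/\eps\Lambda$.
For a finitely generated torsion $\cO$-module $T$ with connection, additivity gives
\begin{equation}
\label{torsion}
 [T/\eps T]=[\ker(\eps|_T)].
\end{equation}
Any two lattices are nested after rescaling by a power of $\eps$.
Applying eq.~(\ref{torsion}) to their quotient shows that $[A^{(0)}]=[\Lambda/\eps\Lambda]$ does not depend on the basis.
Since every basis of $\Lambda/\eps\Lambda$ lifts to $\Lambda$, it suffices to show that a lattice exists and to compute this class.
Couplings between different sectors can be made regular by rescaling whole sectors with powers of $\eps$.

Let us consider a sector with $L$ loops, $E$ propagators and graph polynomials $\cU$ and $\cF$.
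Its integrals, including dots, numerators and even shifts of the dimension, have the form \cite{Tarasov}
\begin{equation}
 I[g]=\int_{a_j\ge0} d^Ea\; g\;\cU^{\eps}e^{-\cF/\cU},
\end{equation}
with $g\in K(\eps)[a,1/\cU]$.
Modulo sub-sectors, $I$ vanishes on the images of the commuting operators
\begin{equation}
 \nabla_j=\partial_j+\eps\,\frac{\partial_j\cU}{\cU}-\partial_j\Big(\frac{\cF}{\cU}\Big).
\end{equation}
These are the integration-by-parts identities in parametric form (see also \cite{BBKP}).
The system of the sector is the quotient $H$ by these images, that is, the top cohomology of the Koszul complex of the $\nabla_j$.
Keeping fewer integrals, or imposing further relations such as symmetries, gives a subquotient of $H$.
Upper bounds on $\tau$ pass to subquotients.

We now integrate over the common scale $\lambda$ of the $a_j$.
Locally on projective space we write $\cF/\cU=\lambda\Phi$.
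The differential along the scale is
\begin{equation}
 \lambda^k\mapsto(k+L\eps)\lambda^k-\Phi\lambda^{k+1},\qquad k\in{\mathbb Z}.
\end{equation}
It is injective.
The map $\lambda^k\mapsto\Phi^{-k}\Gamma(k+L\eps)/\Gamma(L\eps)$ identifies its cokernel with the functions which may have poles on $\Phi=0$.
Up to a shift of the degree by one, the Koszul complex therefore has the same cohomology as the algebraic forms on the smooth affine variety
\begin{equation}
 X=\PP^{E-1}\setminus\{\cU\cF=0\}
\end{equation}
with the differential $d+\eps\,d\ln(\cU^{L+1}/\cF^L)$.

This second complex is defined over $\cO$, and its cohomology groups $H^i_\cO$ are finitely generated.
To see this we use Deligne's argument \cite{Deligne} on a compactification with normal crossings.
Consider the quotient complex formed by poles of order $k>0$ beyond logarithmic along a boundary component $z=0$.
Contraction with $z\partial_z$ makes multiplication by $-k+b\eps$ null-homotopic, for some integer $b$.
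This number is a unit of $\cO$, so the quotient is acyclic.
Hence the logarithmic complex, whose terms are coherent, computes $H^i_\cO$.
In particular, $H_\cO^{E-1}$ modulo torsion is a stable lattice in $H$.

A variety $Z$ over $K$ is a family of complex varieties over a finite cover of an open part of $x$-space.
Its compactly supported cohomology groups form local systems, which we view as solution spaces of regular singular systems.
We set
\begin{equation}
 [Z]=\sum_i(-1)^i\,[H^i_c(Z)].
\end{equation}

\noindent{\bf Proposition 1.}
{\it If the $E$ squared masses are algebraically independent over the field generated by the momenta, then}
\begin{equation}
\label{euler}
 [A^{(0)}]=(-1)^{E-1}[X].
\end{equation}

\noindent{\it Proof.}
We have $\nabla_j=\nabla_j^0-m_j^2$, where $\nabla_j^0$ does not contain the masses.
Take coefficients polynomial in the $m_j^2$ and filter by the degree in these variables.
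The graded complex is the Koszul complex of the regular sequence $m_1^2,\dots,m_E^2$.
Our complex is thus exact below the top degree, and it stays so over $K(\eps)$.
It follows that $H^i_\cO$ is torsion for $i<E-1$.
Now take the alternating sum of the exact sequences
\begin{equation*}
 0\to H^i_\cO/\eps H^i_\cO\to H^i_{\rm dR}(X)\to\ker(\eps|_{H^{i+1}_\cO})\to0.
\end{equation*}
All torsion cancels by eq.~(\ref{torsion}), which leaves $(-1)^{E-1}[A^{(0)}]$.
Finally, the Gauss-Manin connection on $H^i_{\rm dR}(X)$ is regular singular \cite{Deligne},
with solution space $H_i(X)\cong H_c^{2E-2-i}(X)$. \hfill$\square$

\medskip
For generic kinematics the integrals obey no relations beyond those in $H$, so lower bounds apply to the integrals themselves.
Suppose that there were a further relation.
Clearing denominators and using $m_j^2g\equiv\nabla_j^0g$, we could equate some $I[g]$, with $g\ne0$ independent of the masses,
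to a sum of sub-sector integrals with coefficients polynomial in the $m_j^2$.
For Euclidean momenta and large ${\rm Re}\,\eps$, both sides are Laplace transforms of distributions in $a$.
The distribution on the right is supported on the faces $a_j=0$.
This forces $g=0$.

We turn to special kinematics.
Algorithms for restricting Feynman systems are given in \cite{restriction}.
We need the following statement about their blocks.

\medskip
\noindent{\bf Proposition 2.}
{\it For a given sector and given $e$, the number $\tau(A^{(0)})$ is largest for generic kinematics.}

\medskip
\noindent{\it Proof.}
Let $s$ be the list of all momentum components and squared masses in the special case.
Adjoin to $K$ a list $s'$ of new variables.
Then $s+ts'$ is generic over $K(t)$.
Fix $k\ge1$ and let ${\mathcal V}$ be the top cohomology of our complex on $X$ for this family, with coefficients in $K[t,\eps]/(\eps^k)$.
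Top cohomology is a cokernel, so it commutes with a change of coefficients.
Therefore ${\mathcal V}_0={\mathcal V}/t{\mathcal V}$ is $H^{E-1}_\cO/\eps^kH^{E-1}_\cO$ for the special kinematics,
and ${\mathcal V}\otimes_{K[t]}K(t)$ is the same object for generic kinematics.

The Taylor map
\begin{equation}
 {\mathcal V}\to{\mathcal V}_0[[t]],\quad v\mapsto\sum_{j\ge0}\frac{t^j}{j!}\,(\partial_t^jv\bmod t)
\end{equation}
is $K[t]$-linear, commutes with all derivatives and is onto modulo $t$.
Let us extend scalars to the field of Puiseux series in $t$, which contains the algebraic closure of $K(t)$.
Then ${\mathcal V}_0$ becomes a quotient of the generic system.
The extension does not change $\tau({\mathcal V}_0)$, and it does not increase $\tau$ of the generic system.

For either kinematics, $H^{E-1}_\cO/\eps^kH^{E-1}_\cO$ consists of $k$ copies of $\Lambda/\eps\Lambda$ and a part of bounded size coming from torsion.
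Hence
\begin{equation}
 k\,\tau_{\rm special}\le k\,\tau_{\rm generic}+{\rm const}.
\end{equation}
We divide by $k$ and let $k\to\infty$. \hfill$\square$

\medskip
It remains to compute $[X]$, for which we use three rules.

(i) The class $[Z]$ is additive under decomposition into locally closed pieces.
A bundle of affine spaces has the class of its base, and a $\PP^{r-1}$-bundle has $r$ times this class.
The class vanishes for a product with the punctured affine line and for every variety defined over ${\mathbb C}$.
As $K$ is algebraically closed, it vanishes for finite sets, rational curves, single quadrics and products of quadrics.

(ii) A family of quadrics in $T\times\PP^{r-1}$ of constant rank has the class
\begin{equation}
\label{quadric}
 \begin{cases}
 (r-1)[T] & \text{for odd rank},\\
 (r-2)[T]+[\tilde T] & \text{for even rank}.
 \end{cases}
\end{equation}
Here $\tilde T\to T$ is the double cover given by the square root of the determinant of the non-degenerate part.
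This is the classical fact that the only monodromy of a quadric is the exchange of its two rulings \cite{Beauville}.
An affine quadric is treated as a projective quadric minus its part at infinity.
If $T$ is a rational curve and the determinant $f$ is not identically zero,
eq.~(\ref{quadric}) gives zero for odd $r$ and the class of the curve $w^2=f$ for even $r$.

(iii) A curve $w^2=f$ with $2g+2\ge4$ branch points has the class $-[H^1]$, where $H^1$ has rank $2g$.
Suppose that the branch points vary freely up to M\"obius transformations.
Then $H^1$ is a single irreducible block.
The reason is that the universal family has monodromy of finite index in ${\rm Sp}(2g,{\mathbb Z})$ \cite{ACampo},
and that a dominant map of smooth varieties has an image of finite index on fundamental groups.

\section{The case of two loops}

From now on the kinematics is generic, with $e=4$ unless stated otherwise.
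Let $\alpha_i=\sum_ja_{ij}$, so that
\begin{equation}
 \cU=\alpha_1\alpha_2+\alpha_1\alpha_3+\alpha_2\alpha_3 .
\end{equation}
We denote by $C\subset\PP^2$ the conic $\cU=0$.
We introduce auxiliary four-dimensional loop momenta $k=(k_1,k_2)$.
Let $\Pi$ be the affine space on which $D_{i1}=\dots=D_{in_i}$ for each $i$, and call the common value $Q_i$.
We define
\begin{align}
 Y&=\{k\in\Pi:\ Q_1=Q_2=Q_3=0\},\nonumber\\
 Y'&=\{(\alpha,k)\in C\times\Pi:\ \alpha\cdot Q=0\}.
\end{align}
Thus $Y$ is the maximal cut in exactly four dimensions.
We claim that
\begin{equation}
\label{master}
 [A^{(0)}]=(-1)^E\big([Y]-[Y']\big).
\end{equation}

To prove this, we compute in two ways the class of the variety ${\mathcal I}$ of pairs $(a,k)$ with $a\in\PP^{E-1}$, $\cU\ne0$ and $\sum a_{ij}D_{ij}=0$.
For fixed $a$, completing the square turns the equation into $N(k)+\cF/\cU=0$.
The form $N$ has rank eight and its determinant $\cU^4$ is a square.
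By eq.~(\ref{quadric}), the locus $\cF\ne0$ is counted $8-8$ times and the locus $\cF=0$ is counted $9-8$ times.
Since $\{\cU\ne0\}$ is defined over ${\mathbb C}$, we get $[{\mathcal I}]=-[X]$.

For fixed $(\alpha,k)$ the equation is linear in the remaining parameters.
The fibre is an affine space, except over
\begin{equation}
 Z=\{\alpha\notin C,\ k\in\Pi,\ \alpha\cdot Q\ne0\},
\end{equation}
where it is empty.
Hence $[{\mathcal I}]=-[Z]$.
Without the condition $\alpha\notin C$, the set $Z$ would be a bundle of affine planes over $\Pi\setminus Y$, with class $-[Y]$.
The part with $\alpha\in C$ has class $-[Y']$.
Thus $[X]=[Y']-[Y]$, and eq.~(\ref{master}) follows from eq.~(\ref{euler}).

The argument has two useful variants.
For $e\le2$ it works equally with two-dimensional loop momenta.
For a product of one-loop sectors we have $\cU=\alpha_1\alpha_2$ and $\alpha\in\PP^1$, and it gives $[X]=-[\{Q_1Q_2\ne0\}]=0$.

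Let us describe $\Pi$.
Its $E-3$ linear equations have generic constant terms.
Therefore $\Pi$ is empty and $\tau=0$ if $n_1>5$ or $E>11$.
In the other cases $\Pi$ has dimension $\nu=11-E$.
Let $V_i$ be the span of the differences $p_{ij}-p_{i1}$, and let $W_i=V_i^\perp$, which has dimension $5-n_i$.
Completing the square in each chain gives shifted momenta $\ell_i\in W_i$ with
\begin{equation}
 Q_i=\ell_i^2+M_i,\qquad \ell_1+\ell_2+\ell_3=P.
\end{equation}
A common shift of the $p_{ij}$ in one chain moves only $P$, and a common shift of its $m_{ij}^2$ moves only $M_i$.
The data $V_i$, $P$ and $M_i$ are therefore generic.

We fix an origin in $\Pi$ and denote displacements by $z=(z_1,z_2,z_3)$, where $z_i\in W_i$ and $\sum z_i=0$.
Then $Q_i=z_i^2+2b_i\cdot z_i+b_i^2+M_i$ for some vectors $b_i$.
We parametrise $C$ by
\begin{equation}
 \alpha=\big(v_1(v_1-v_2),\,v_2(v_2-v_1),\,v_1v_2\big).
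\end{equation}
With $\kappa=v_1z_1+v_2z_2$, the equation of $Y'$ reads
\begin{equation}
\label{onC}
 \kappa^2+\sum_i\alpha_i\,(2b_i\cdot z_i+b_i^2+M_i)=0.
\end{equation}
For $\alpha_1\alpha_2\alpha_3\ne0$, the kernel of $z\mapsto\kappa$ is isomorphic to $W_1\cap W_2\cap W_3$.

Suppose that the sum $V_1+V_2+V_3$ is direct.
The kernel then has dimension $\nu-4$, so $\kappa$ ranges over all of four-space.
If the linear term in eq.~(\ref{onC}) is non-zero on the kernel, the fibre of $Y'\to C$ is an affine space.
Otherwise it is the product of an affine space with a quadric $\kappa'^2=c(\alpha)$, where $\kappa'$ is a shift of $\kappa$.
The form $\kappa'^2$ has rank four and constant determinant, so eq.~(\ref{quadric}) produces only subsets of $C$.
In both cases
\begin{equation}
\label{direct}
 [Y']=0 .
\end{equation}
This applies to all sectors with $E\le7$, and also to the tardigrade with $e=3$.

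\section{The case of blocks of size at most two}

We begin with $8\le E\le11$, that is, $\nu\le3$.
Here $Y$ is a general fibre of a map from $\Pi$ to three-space, so it is finite or empty.
Only $Y'$ contributes.
Let $\delta(v)$ be the determinant of the quadratic part of eq.~(\ref{onC}), and $\Delta(v)$ that of the homogenised equation.
Their degrees are $2\nu$ and $2\nu+2$.
As $W_1\cap W_2\cap W_3=0$, the form $\kappa^2$ is positive definite for real momenta and real $v$ with $\alpha_1\alpha_2\alpha_3\ne0$.
Hence $\delta\ne0$. Moreover
\begin{equation}
\label{Delta}
 \Delta=\delta\;\alpha\cdot M+(\text{terms independent of }M),
\end{equation}
so $\Delta\neq0$.
By rule (ii), the relevant curve is $w^2=\delta$ for even $\nu$ and $w^2=\Delta$ for odd $\nu$.

Both determinants contain squares.
Let $\{i,j,k\}=\{1,2,3\}$.
The subspace $z_i=0$ is isomorphic to $W_j\cap W_k$ and has dimension
\begin{equation}
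 c_i=\max(0,6-n_j-n_k).
\end{equation}
On $z_1=0$, both $\kappa$ and the linear term of eq.~(\ref{onC}) are divisible by $v_2$.
We may therefore divide the basis vectors of this subspace by $v_2$, which shows that $v_2^{2c_1}$ divides $\delta$ and $\Delta$.
In the same way $v_1^{2c_2}$ and $(v_1-v_2)^{2c_3}$ divide them.
The quotients $\delta_0$ and $\Delta_0$ have degrees $2h$ and $2h+2$, where $h=\nu-\sum c_i$.

For odd $\nu$ one finds $h=1$ in the sectors $(3,3,2)$, $(4,2,2)$, $(4,3,3)$ and $(4,4,2)$, and $h=0$ in all others.
For even $\nu$ one finds $h=2$ in the sector $(3,3,3)$, and $h\le1$ in all others.
Only these five sectors can have more than two branch points, and they have at most four.

We still have to show that the cross-ratio of the four points varies.
For $(3,3,3)$, let $z,z'$ be a basis of displacements.
The vectors $z_1,z_2,z_1',z_2'$ can be chosen freely, since they determine the $W_i$.
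Taking the primed vectors orthogonal to the unprimed ones makes $\delta$ a product of two arbitrary quadratic forms.

In the other four sectors we take real momenta.
At $v_2=0$ the rescaled map $\kappa$ equals $z_2\in W_2\cap W_3$ on the subspace $z_1=0$, and is proportional to $z_1\in W_1$ on a complement.
It is thus still injective, and the same holds at $v_1=0$ and $v_1=v_2$.
So the quadratic form $\delta_0$ has no real zero, and its two zeros are distinct.
In eq.~(\ref{Delta}), $\alpha\cdot M$ is an arbitrary quadratic form in $v$.
By Bertini's theorem the general $\Delta_0$ has four distinct zeros.
For suitable large $M$ they approach those of $\delta_0^2$, so the cross-ratio is not constant.

Let us now look at the planar sectors, $n_3=1$, with $E\le7$.
By eq.~(\ref{direct}) only $Y$ contributes.
As in \cite{DHV}, we reduce the problem to pencils of quadrics.
We have $\Pi=W_1\times W_2$ and $Y=\{Q_1=Q_2=B=0\}$, where
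\begin{equation}
\begin{aligned}
 B&=\ell_1\cdot\ell_2-P\cdot\ell_1-P\cdot\ell_2+c,\\
 2c&=P^2+M_3-M_1-M_2 .
\end{aligned}
\end{equation}
Consider the variety ${\mathcal J}$ of all $(t,\lambda,\ell_1,\ell_2)$ with $\lambda\ne0$ and
\begin{equation}
\label{pencil}
 t\,Q_1+\lambda^2Q_2+2\lambda B=0 .
\end{equation}
Where $Q_1\ne0$, we solve for $t$, and the free parameter $\lambda$ makes the class vanish.
Where $Q_1=0$, the parameter $t$ is free, and we get a contribution only if $Q_2B\ne0$.
Hence
\begin{equation}
\begin{aligned}
 {}[{\mathcal J}]={}&[Q_1=0]-[Q_1=Q_2=0]\\
 &-[Q_1=B=0]+[Y].
\end{aligned}
\end{equation}
The first two terms vanish by rule (i).
So does the third: $B$ is linear in $\ell_2$, and the set of $\ell_1$ without a solution is a difference of two linear sections of a quadric.
Thus $[Y]=[{\mathcal J}]$.

In the homogeneous coordinates $\xi=(\ell_1,1)$ and $\eta=\lambda(\ell_2,1)$, with last components $\xi_0$ and $\eta_0$,
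the variety ${\mathcal J}$ is the part $\xi_0\eta_0\ne0$ of a pencil of projective quadrics.
Inclusion and exclusion gives four pencils, in which $\xi_0$ and $\eta_0$ are each either kept or set to zero.
Two of them have an even number of variables.
One keeps $\xi_0$ and has a determinant $f(t)$ of degree $6-n_1$.
The other has $\xi_0=0$ and a determinant $f_0(t)$ of degree $5-n_1$.

At $t=1$, the vectors $(\xi,\eta)=(y,-y)$ with $y\in W_1\cap W_2$ and $y\cdot P=0$ lie in the kernel of the quadratic form.
The condition $y\cdot P=0$ is not needed if $\xi_0=\eta_0=0$.
It follows that $(t-1)^2$ divides $f_0$ whenever $n_1\le2$, so $f_0$ never contributes.
It also follows that $(t-1)^2$ divides $f$ for $(2,1,1)$, and that $(t-1)^3$ divides $f$ for $(1,1,1)$.
Only the five planar sectors in eq.~(\ref{ten}) remain, each with at most four branch points.

To see that these points move, take real momenta with $P\in W_1\cap W_2$, and take $P=0$ for $(3,2,1)$ and $(3,3,1)$.
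The pencil then splits along the principal angles between $W_1$ and $W_2$.
We denote the non-zero angles by $\theta,\theta'$.
After squares are removed, the zeros of $f$ are
\begin{center}
\begin{tabular}{l|l}
 $(1,1,1)$, $(3,1,1)$ & $\;1,\ t_+,\ t_-$\\
 $(2,2,1)$ & $\;1,\ t_+,\ t_-,\ \cos^2\theta$\\
 $(3,2,1)$ & $\;0,\ 1,\ \cos^2\theta$\\
 $(3,3,1)$ & $\;\cos^2\theta,\ \cos^2\theta',\ c^2/(M_1M_2)$
\end{tabular}
\end{center}
The zeros $t_\pm$ come from the direction of $P$ together with $\xi_0$ and $\eta_0$. They satisfy
\begin{equation}
 (t_+-1)(t_--1)=-\frac{P^2M_3}{M_1M_2},
\end{equation}
and they tend to $c^2/(M_1M_2)$ and $1$ as $P\to0$.
In each row the cross-ratio, with $\infty$ as the fourth point where needed, is not constant.
Together with Proposition 2, this proves the last two rows of the theorem.

\section{Examples with larger blocks}

Two sectors are left.
The first is the non-planar double box $(3,2,2)$, for which $[A^{(0)}]=-[Y]$.
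Let $u_2,u_3$ be unit vectors spanning $V_2,V_3$, and let $\gamma=u_2\cdot u_3$.
We fibre $Y$ over the conic $Q_1=0$ in the plane $W_1$.
With $R=P-\ell_1$ we set
\begin{equation}
 \phi=R\cdot u_2,\quad \psi=R\cdot u_3,\quad 2s=R^2+M_2+M_3 .
\end{equation}
On $Y$ we have $\phi=\ell_3\cdot u_2$, $\psi=\ell_2\cdot u_3$ and $s=\ell_2\cdot\ell_3$.
For general $\ell_1$, the products of $\ell_2$ with $u_2$, $u_3$ and $R$ confine $\ell_2$ to a line,
on which $w=\det(\ell_2,\ell_3,u_2,u_3)$ is a coordinate.
The remaining equation is $w^2=f$, where $f$ is the Gram determinant
\begin{equation}
\label{octic}
\begin{aligned}
 f={}&(1-\gamma^2)(M_2M_3-s^2)+M_2\phi^2+M_3\psi^2\\
 &+\phi^2\psi^2-2\gamma\,\phi\,\psi\,s .
\end{aligned}
\end{equation}
The finitely many exceptional fibres are single quadrics and do not contribute.

We write $\ell_1=t\,e_++e_-/t$, with null vectors $e_\pm$ and $2e_+\cdot e_-=-M_1$.
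Let ${\mathcal L}_k$ be the span of $t^{-k},\dots,t^k$.
Then $\phi,\psi,s\in{\mathcal L}_1$ and $f\in{\mathcal L}_4$, so there are at most eight branch points.

We claim that $f$ is a general element of ${\mathcal L}_4$.
The scalar products among the basis vectors $e_\pm,u_2,u_3$, and their products with $P$,
allow us to prescribe $\gamma$ and all coefficients of $\phi,\psi,s$ except the constant term of $s$.
This term is $(P^2-M_1+M_2+M_3)/2$.
With the other data fixed, $P^2$ stays bounded as $M_1\to\infty$, so this term can be varied as well.

At $\gamma=M_2=M_3=0$ we have the variations
\begin{equation}
 \delta f=2\phi\psi\,(\psi\,\delta\phi+\phi\,\delta\psi)+\phi^2\,\delta M_2-2s\,\delta s .
\end{equation}
For general $\phi,\psi$, the first term spans the five-dimensional space $\phi\psi{\mathcal L}_2$.
The other two terms lie in ${\mathcal L}_2$ and have four parameters.
If their sum belongs to $\phi\psi{\mathcal L}_2$, it is a constant multiple of $\phi\psi$.
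Then $\delta s$ is a multiple of $\phi$, and the linear independence of $\phi,\psi,s$ gives $\delta s=\delta M_2=0$.
The variations therefore fill all nine dimensions of ${\mathcal L}_4$.
By rule (iii) we obtain one irreducible block of size $6$.

For $e=3$ the term $[Y']$ cancels part of $[Y]$.
Let $\mu=(\mu_1,\mu_2)$ be the fourth components of $\ell_1,\ell_2$, let $z$ denote the other coordinates on $\Pi$, and let $\iota$ be the reflection $\mu\to-\mu$.
On $C$ we have
\begin{equation}
 \alpha\cdot Q=(v\cdot\mu)^2+q_z(v)
\end{equation}
with a binary quadratic form $q_z$, and $Y$ is the locus where this vanishes for all $v$.
Over a given $z$, the variety $Y$ has two points if $q_z$ has rank one, one point if $q_z=0$, and none otherwise.
On the other hand, $Y'$ is a bundle of affine lines over the family of conics $\omega^2+q_z(v)=0$, where $\omega=v\cdot\mu$.
Such a conic has even rank exactly when $q_z$ has rank one, and its two lines then correspond to the two points of $Y$.
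Eq.~(\ref{quadric}) gives
\begin{equation}
 [Y]-[Y']=[Y/\iota].
\end{equation}

Let $\zeta$ be the component of $\ell_1$ orthogonal to the fourth axis, so that $\mu_1^2=-\zeta^2-M_1$.
Now $\phi,\psi,s$ are linear in $\zeta$ and $f$ is a quartic.
The reflection changes the signs of both $\mu_1$ and $w$.
Hence $Y/\iota$ is, up to pieces of class zero, the curve
\begin{equation}
 (\mu_1w)^2=-(\zeta^2+M_1)\,f(\zeta).
\end{equation}
The functions $\phi,\psi$ are again arbitrary, and we can arrange $\gamma=0$ and $s=0$.
To first order around such a point, $f=(\phi^2+M_3)(\psi^2+M_2)$ is a product of two arbitrary quadratic polynomials, whatever the variation of $M_1$.
The six branch points thus vary freely, and we obtain one irreducible block of size $4$.
This agrees with the genus drop found in \cite{genusdrop}.

Our second example is the tardigrade $(2,2,2)$, with $e=4$ or $e=3$.
In both cases $[A^{(0)}]=[Y]$.
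Let $u_i$ be a unit vector spanning $V_i$.
The homogenised $Q_i$ define a variety $\bar Y\subset\PP^5$.

At infinity the $z_i$ are null and sum to zero, so they lie in a totally null plane.
These planes form two projective lines.
Each plane meets each $W_i$ in a line, because $u_i$ is not null.
The three lines do not all coincide, because $W_1\cap W_2\cap W_3$ is not null.
Each plane therefore gives exactly one point at infinity.
So $\bar Y\setminus Y$ is the image of two projective lines, and $[Y]=[\bar Y]$.

The variety $\{\alpha\cdot Q=0\}\subset\PP^2\times\PP^5$ has class $2[\PP^5]+[\bar Y]=[\bar Y]$.
Let $\Delta(\alpha)$ be the determinant of $\alpha\cdot Q$, a sextic.
We will see that it has no repeated factor, so the rank is below five only at finitely many points.
By eq.~(\ref{quadric}), $[\bar Y]$ is then the class of the double plane $w^2=\Delta(\alpha)$.

To compute $\Delta$, we impose $u_i\cdot\ell_i=0$ with multipliers $t_i$.
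Consider the quadratic form
\begin{equation}
 \sum_i\alpha_i\,(\ell_i^2+2t_i\,u_i\cdot\ell_i+M_it_0^2),
\end{equation}
with $\ell_3=t_0P-\ell_1-\ell_2$, in the twelve variables $\ell_1,\ell_2,t_0,\dots,t_3$.
Up to a constant, its determinant is $(\alpha_1\alpha_2\alpha_3)^2\Delta$.
If we eliminate $\ell_1$ and $\ell_2$ first, we find instead
\begin{equation}
\label{schur}
 \cU^4\det\big(y_0G+{\rm diag}(-M\cdot y,\,y_1,y_2,y_3)\big).
\end{equation}
Here $y_i=\alpha_i$, $y_0=-\alpha_1\alpha_2\alpha_3/\cU$ and $M\cdot y=\sum_{i=1}^3M_iy_i$.
The matrix $G$ is the Gram matrix of $(P,u_1,u_2,u_3)$, with rows labelled $0,\dots,3$.
The point $y$ lies on Cayley's four-nodal cubic surface
\begin{equation}
 S:\quad y_0(y_1y_2+y_1y_3+y_2y_3)+y_1y_2y_3=0 .
\end{equation}
We expand the determinant in eq.~(\ref{schur}) in the principal minors $G_J$ of $G$ and use the equation of $S$.
The result is $y_0^2\,\Theta(y)$, with the quadric
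\begin{align}
\label{Theta}
 \Theta={}&-(M\cdot y)\Big(G_{123}\,y_0+\sum_iG_{jk}\,y_i\Big)-\sum_i\pi_i^2\,y_jy_k\nonumber\\
 &+y_0\sum_iG_{0jk}\,y_i+G_{0123}\,y_0^2 ,
\end{align}
where $\pi_i=P\cdot u_i$ and $\{i,j,k\}=\{1,2,3\}$.
Hence $\Delta$ is a constant multiple of $\cU^2\Theta$.

The ten coefficients of $\Theta$ depend on the ten quantities $M_i$, $\pi_i$, $\gamma_i=u_j\cdot u_k$ and $P^2$.
This dependence is locally invertible wherever all $\gamma_i=0$ and all $\pi_i\ne0$.
To check this, suppose that a variation leaves $\Theta$ unchanged to first order.
The coefficients of $y_i^2$ give $\delta M_i=0$, and those of $y_jy_k$ then give $\delta\pi_i=0$.
With $\sigma_i=2\pi_j\pi_k\,\delta\gamma_i$, the remaining four give
\begin{equation}
 \delta P^2+\sigma_i=0,\qquad \delta P^2+\sigma_1+\sigma_2+\sigma_3=0,
\end{equation}
so the variation is zero.
Therefore $\Theta$ is a general quadric for $e=4$.
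The case $e=3$ is the condition $G_{0123}=0$, and $\Theta$ is then a general quadric through the node $[1:0:0:0]$ of $S$.

In both cases $\Theta=0$ cuts out a curve which is smooth away from the nodes of $S$.
The lines $\alpha_i=0$ are not components of $\Delta=0$, and $C$ is a component only for $e=3$, with multiplicity one.
So $\Delta$ has no repeated factor, as required.

The double cover $w^2=\Theta$ of $S$ is a complete intersection of degrees two and three in $\PP^4$.
For $e=4$ it has eight nodes.
For $e=3$ it has six nodes and one singularity of type $A_3$, the double cover of a quadratic cone branched along a general plane section through the vertex.
Its minimal resolution $\tilde S$ is a K3 surface.

The surface $\tilde S$ agrees with the double plane over $\alpha_1\alpha_2\alpha_3\,\cU\ne0$, and both complements consist of rational curves.
In $\tilde S$ these are exceptional curves and double covers of the lines $y_a=y_b=0$ with at most two branch points.
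For the double plane, note that $\Delta$ is a square times a quadratic form on $\alpha_i=0$,
and a constant times a square on $C$.
Thus $[A^{(0)}]=[H^2(\tilde S)]$.

The minimal resolution of $S$ has Picard rank seven and four exceptional curves, so $S$ has Picard rank three.
Together with the exceptional curves of $\tilde S$, this gives $3+8=11$ independent algebraic classes for $e=4$, and $3+9=12$ for $e=3$.
They form trivial blocks.
Their orthogonal complement ${\mathcal T}$ in $H^2(\tilde S)$ has rank $11$ or $10$, respectively, and its period domain has dimension $9$ or $8$.

Up to scale, $\Theta$ also has $9$ or $8$ parameters.
A given K3 surface arises from at most countably many of these $\Theta$, because it has countably many line bundles and involutions,
and $S$ has finitely many projective automorphisms.
By the Torelli theorem \cite{Huybrechts}, the image of the period map has full dimension.
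After passing to a finite cover, the period map is an algebraic map to a smooth arithmetic quotient \cite{Borel72}, and it is dominant.
The monodromy therefore has finite index in ${\rm O}({\mathcal T})$.
By Borel's density theorem \cite{Borel60}, every subgroup of finite index has a Zariski closure containing ${\rm SO}({\mathcal T}\otimes{\mathbb C})$.
So ${\mathcal T}$ is one irreducible block, of size $11$ for $e=4$ and of size $10$ for $e=3$.

Finally, for $e\le2$ we use two-dimensional loop momenta.
Then $\Pi$ is a point for the non-planar double box and a line for the tardigrade, and $Y$ is empty in both cases.
In the first case $Y'$ is finite.
In the second case rule (ii) gives a double cover of $C$ with at most four branch points.
The bounds $0$ and $2$ follow.
Proposition 2 extends all bounds to special kinematics, which completes the proof of the theorem.

The sizes $4$ and $10$ already occur with four off-shell legs, and the sizes $6$ and $11$ with five.
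We attach one leg to each vertex inside a chain and the remaining legs to distinct vertices where the chains meet.
The $V_i$ are then generic.
So is $P$, because mass differences move it freely along $V_1+V_2+V_3$,
and for the five-point tardigrade the fourth independent momentum supplies the missing direction.

\section{Conclusions}

We have determined the irreducible blocks at order $\eps^0$ for all two-loop sectors with generic four-dimensional kinematics,
and shown that their sizes bound those for every other choice of masses and momenta.
Blocks of size two suffice, with at most one per sector, except in the non-planar double box and the tardigrade.
These two sectors realise the general hyperelliptic curve of genus three and the general double cover of Cayley's cubic branched along a quadric.
For generic kinematics no non-hyperelliptic curve gives a block,
although a curve of genus three which need not be hyperelliptic appears in the leading-singularity analysis of \cite{spectrum}.

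The patterns $1,2,1,1$ found in \cite{ACW} for the sectors $(2,2,1)$ and $(3,3,1)$ attain our bound.
The polylogarithmic sector $(3,2,1)$ found there shows that special masses can lower it.
For any two-loop system, the theorem bounds in advance the orders of the irreducible factors of the Picard-Fuchs operators at $\eps=0$.
One has to allow algebraic coefficients, since a rational factorisation may stop earlier \cite{spectrum}.
We have not treated linear propagators or expansions around odd dimensions.
Propositions 1 and 2 hold at any loop order, where they reduce the same question to the computation of one class $[X]$ per sector.

\end{document}
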